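# Instant-Runoff Voting and Normalized Range Voting with a Runoff Resist All Standard Types of Control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fallback voting and normalized range voting (NRV) resist 20 of the 22 standard types of electoral control. This has been the record for natural voting rules with polynomial-time winner determination. We prove that instant-runoff voting resists all 22 types, and that so does NRV followed by a top-two runoff. Both results hold however ties are broken, and in both winner models. We also show that NRV attains its 20 resistances with only three score levels. Unless P = NP, no polynomial-time anonymous, neutral and reinforcing rule on ranked or score ballots has more than 20.

## 1. Previous results and what is new

In electoral control, a chair adds, deletes or partitions candidates or voters. The goal is either to make a given candidate win (*constructive* control, Bartholdi, Tovey and Trick [2]) or to prevent this (*destructive* control, Hemaspaandra, Hemaspaandra and Rothe [8]). There are 22 standard types. A rule *resists* a type if such control can sometimes achieve the chair's goal when the uncontrolled election does not, and deciding whether the goal can be achieved is NP-hard.

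The best previous results known to us are the following.

- Copeland voting resists all constructive types [7], and sincere-strategy preference-based approval voting resists 19 types [6].
- Fallback voting (Erdélyi, Fellows, Rothe and Schend [4]) and NRV (Menton [10]) resist 20 types. For both, destructive control by adding or by deleting voters is in P. For five of the 20 types, Menton's proofs need the score range {0,…,4}.
- Hemaspaandra, Hemaspaandra and Rothe [9] obtain full resistance with an artificial hybrid of several rules, which was not designed for use.

Menton [10] asks whether a natural rule can resist every type; see also [4, Section 1]. He also asks for reasonable axioms that are incompatible with full resistance. We answer both questions.

Write IRV for instant-runoff voting, that is, single-winner STV. Write r-NRV for NRV with scores {0,…,r}. Write r-NRVR for r-NRV followed by a majority runoff between the two highest scorers. This is STAR voting with a normalized first round.

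**Theorem 1.** IRV resists all 22 standard control types, and so does r-NRVR for every r ≥ 2. This holds for every way of breaking ties, in both the unique-winner and the nonunique-winner model.

Counting the two winner models separately, this covers all 44 standard control problems. With polynomial-time tie-breaking, each of them is NP-complete.

**Theorem 2.** For every r ≥ 2, in the unique-winner model, r-NRV resists all standard types except destructive control by adding voters and by deleting voters.

The bound on r is optimal, because 1-NRV is approval voting, which is immune or vulnerable to all but four types [8, 10].

A rule f is *reinforcing* if f(C,V+V′) = f(C,V) ∩ f(C,V′) whenever this intersection is nonempty.

**Theorem 3.** Let f be an anonymous, neutral, reinforcing rule on ranked or score ballots. Suppose that f is computable in polynomial time and always returns a nonempty set of winners. Then destructive control by adding voters and by deleting voters are in P for f, in both winner models.

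Other problems about IRV are known to be hard, including manipulation [1], the margin of victory [13], and recognizing exclusion zones [12]. The last is close in spirit to condition (C4) below. Our claim of novelty for IRV concerns resistance to all types, rather than any single type. A runoff does not by itself give full resistance: for plurality with runoff, control by adding or deleting voters is in P [5].

## 2. Preliminaries

An election (C,V) consists of a candidate set and a multiset of ballots, listed individually. For X ⊆ C, the election *on X* restricts every ballot to X. A sole candidate always wins.

### The rules

**IRV.** Ballots are linear orders. Each remaining candidate *holds* the ballots on which it is the top remaining candidate. It is *lowest* if no remaining candidate holds fewer. A *count* repeatedly eliminates one or more lowest candidates until one candidate is left, who is elected. If all remaining candidates are tied, a count may instead stop and elect them all.

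**NRV.** A ballot is a map v: C → {0,…,r}. On X it gives candidate x the normalized score

$$2\,\frac{v(x)-\min_X v}{\max_X v-\min_X v},$$

or 0 if v is constant on X. Let sc(x) be the total over all ballots. The candidates with the highest total are elected. Normalizing to [0,2] rather than [0,r] does not change the winners. All our score ballots use only 0, 1 and 2, so our reductions work for every r ≥ 2.

**NRVR.** A *count* selects two candidates with the two highest NRV totals, resolving ties in any way. It elects the one who is preferred to the other on more ballots, or both if they tie. Note that this runoff is just NRV on the two candidates.

A *version* of IRV or NRVR is any rule that returns a nonempty set of candidates, each elected by some count. Theorem 1 is asserted for every version. Both rules have anonymous, neutral, polynomial-time versions. For IRV, eliminate all lowest candidates at once unless all are tied. For NRVR, return everyone elected by some count.

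A candidate *surely wins* if every count elects that candidate alone. For NRV this means being the unique highest scorer.

### The control types

There are eleven actions, each with a constructive and a destructive goal. Five of them are:

- adding a limited number of candidates from a given pool;
- adding any number of candidates from a given pool;
- deleting a limited number of candidates, other than the distinguished one;
- adding a limited number of voters from a given pool;
- deleting a limited number of voters.

The other six come from three kinds of partition:

- *Partition of candidates* into C₁, C₂: the survivors of (C₁,V) meet C₂ in a final.
- *Runoff partition of candidates*: the survivors of (C₁,V) and (C₂,V) meet in a final.
- *Partition of voters* into V₁, V₂: the survivors of (C,V₁) and (C,V₂) meet in a final.

The final uses all of V. Under *ties promote* (TP), all winners of a subelection survive. Under *ties eliminate* (TE), only a unique winner survives.

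In the unique-winner model the goal concerns being the only winner. In the nonunique-winner model it concerns being a winner.

### Notation for ballots

Every construction has two special candidates, c and w. The ranked ballot ⟨a₁,…,aₗ⟩ *lists* a₁,…,aₗ. It ranks these first, in that order, then c, then w if w was not listed, and then all others in a fixed order. In particular, ⟨⟩ ranks c first and w second.

On a score ballot, unmentioned candidates get 0. A *bullet* for x gives 2 to x and 0 to everyone else.

### The source problems

We reduce from SAT and from the following promise problem.

**Gap Hitting Set.** We are given a set U of n elements, nonempty subsets S₁,…,Sₘ with m ≥ 1, and an integer k ≥ 1. In a *yes-instance*, some set of at most k elements meets every Sⱼ. In a *no-instance*, no set of at most 6k elements does.

Distinguishing these cases is NP-hard. This is the constant-factor hardness of Set Cover [3], with the roles of sets and elements exchanged. We may assume that every element lies in some Sⱼ. By duplicating an element, we may also assume n ≥ k+3. The gap lets us avoid any dependence on tie-breaking.

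## 3. Candidate control

**Lemma 4.** Consider NRV or a version of IRV or NRVR. Suppose that from an instance of an NP-hard problem we can construct in polynomial time an election (F∪B,V), with F∩B = ∅ and c,w ∈ F, such that:

- **(C1)** c surely wins on F and on F∪B.
- **(C2)** w surely wins on {w}∪B′ for every B′ ⊆ B.
- **(C3)** For a yes-instance, w surely wins on F∪H for some H ⊆ B.
- **(C4)** For a no-instance, c surely wins on every set containing c.

Suppose we can also construct an election on F⁺∪B, where F⁺ is F with c replaced by |B|+1 copies, such that:

- **(C5)** No count elects w on F⁺∪B. For a yes-instance, w surely wins on F⁺∪H for some H ⊆ B. For a no-instance, no count elects w on any set containing a copy of c.

Then the rule resists all 14 types of candidate control, in both winner models.

*Proof.* The distinguished candidate is w in constructive problems and c in destructive problems. For every type except constructive deletion, we show two things. In a yes-instance, some action makes w the unique winner. In a no-instance, every action leaves c the unique winner. This gives NP-hardness in both winner models. By (C1), c wins without control, so control can change the outcome.

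*Adding candidates.* Start from F, with pool B and limit |B| or no limit. Apply (C3) and (C4).

*Destructive deletion.* Start from F∪B with limit |B|. Apply (C3) and (C4), noting that c cannot be deleted.

*The eight partition types.* Use the election on F∪B. For a yes-instance, take C₁ = F∪H and C₂ = B∖H. The only survivor of C₁ is w, and w wins the final by (C2). For a no-instance, (C4) shows that c reaches the final and wins it, whatever the partition and under both TE and TP.

*Constructive deletion.* Start from F⁺∪B with limit |B|. Some copy of c always remains, so (C5) gives the result. ∎

### 3.1 The construction for IRV

Take a CNF formula with m clauses. We may assume that one clause is the single literal ¬x₀, where x₀ is a fresh variable. Put M = 2m+1 and F = {c,w}, and let B be the set of all literals over the variables. The ballots are:

- 3M ballots ⟨⟩ and 3M+1 ballots ⟨w⟩;
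- for each variable x, 3M ballots ⟨x,¬x⟩ and M ballots ⟨¬x,x⟩;
- for each clause, two ballots listing its literals in any order.

Let Y be a set of remaining candidates that contains c or w. A literal holds only ballots that list it, so it holds at most 4M+2m < 5M. We make three observations.

**(a)** If Y contains exactly one of c and w, that candidate holds at least 6M+1 ballots. It is strictly highest and stays so. Hence it surely wins on Y.

**(b)** Suppose Y contains both. Let a be the number of variables, and b the number of clauses, with no literal in Y. Then w holds 3M+1 ballots and c holds 3M+4Ma+2b. If a+b > 0, then c holds more than w for as long as w remains. By (a), c then surely wins on Y.

**(c)** Suppose Y contains c and a complementary pair of literals. A negative literal whose complement remains holds at most M+2m < 2M ballots. Every other candidate holds at least 3M. So every lowest candidate is a negative literal whose complement remains.

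Observation (a) gives (C2).

For (C1), observation (b) applies on F. On F∪B, observation (c) shows that every count begins by eliminating exactly the negative literals. The clause ¬x₀ then gives b > 0, and (b) applies.

For (C3), let H consist of the true literals of a satisfying assignment. On F∪H, candidate c holds 3M, w holds 3M+1, and each literal holds at least 4M. So c alone is eliminated, and w wins by (a).

For (C4), suppose c is lowest in some Y with |Y| ≥ 2. By (a), w ∈ Y. By (b), a = b = 0. By (c), Y contains no complementary pair. The literals in Y therefore form a satisfying assignment. So if the formula is unsatisfiable, c is never lowest while another candidate remains, and c surely wins.

For (C5), replace c on every ballot by its copies, consecutively and always in the same order. On a set containing a copy, all copies except the first one present hold no ballots. Every other candidate holds at least one. So these extra copies are eliminated first, and the count continues as in the original election. Now (C5) follows from (C1), (C3) and (C4).

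### 3.2 The construction for NRV and NRVR

This construction adapts the hitting-set constructions of [8, 6, 10]. Given a Gap Hitting Set instance, put F = {c,w,w′}, B = U, and

$$\lambda=k+3,\qquad R=2n+2\lambda m,\qquad \alpha=R+2n,\qquad \beta=R+\lambda m+k+1.$$

The ballots are:

- α bullets for c and one bullet for w;
- β ballots giving 2 to both w and w′;
- for each e ∈ U, two ballots giving 2 to e and 1 to both w and w′;
- for each j, 2λ ballots giving 2 to every member of Sⱼ and 1 to c.

On any candidate set, an element of U receives points only from the R ballots of the last two kinds, so its total is at most 2R. If an element is present, each of c, w, w′ that is present has total at least 2·min(α,β) > 2R. So members of F always outscore elements, and in particular beat them in a runoff. This gives (C2).

Now let X contain c and at least one of w, w′. Put h = |X∩U|, and let u be the number of sets Sⱼ disjoint from X. For the candidates present,

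$$\mathrm{sc}(c)=2\alpha+2\lambda(m+u),\qquad \mathrm{sc}(w')=2\beta+4n-2h,\qquad \mathrm{sc}(w)=2\beta+4n-2h+2.$$

Therefore

$$\mathrm{sc}(w')-\mathrm{sc}(c)=2(k+1-h-\lambda u),\qquad \mathrm{sc}(w)-\mathrm{sc}(c)=2(k+2-h-\lambda u).$$

If u ≥ 1 or h ≥ k+3, then c is the unique highest scorer. This includes X = {c,w} and X = {c,w′}, where u = m. So c wins a runoff against any opponent, and surely wins under both rules whenever it is the unique highest scorer.

This proves (C1), since u = m on F and h = n ≥ k+3 on F∪B. It also proves (C4). In a no-instance, u = 0 forces h > 6k ≥ k+3, and on sets containing neither w nor w′ the only opponents of c are elements.

For (C3), let H be a hitting set of size at most k. On F∪H we have sc(w) > sc(w′) > sc(c), and all elements are lower. One ballot prefers w to w′ and none prefers w′ to w. So w surely wins under both rules.

For (C5), give every copy the same scores as c. On a set containing a copy, extra copies change no ballot's maximum or minimum, and hence no total. On F⁺∪H the two leaders are still w and w′. Wherever c was the unique highest scorer, the leaders are now exactly the copies present, and only copies can be elected. This gives (C5).

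Thus IRV, NRVR and NRV all resist the 14 types of candidate control.

## 4. Voter control

In this section the rule is a version of IRV or NRVR, and there is a third special candidate z. A *c-ballot* is ⟨⟩ or a bullet for c, according to the rule. A *z-ballot* is ⟨z⟩ or a bullet for z. Under either rule, z surely wins if more than half of the ballots are z-ballots.

A ballot *supports* x ≠ c if it ranks x above c (for IRV) or gives x a positive score (for NRVR). Call c *dominant* if, for every x ≠ c, there are more c-ballots than ballots supporting x.

**Lemma 5.** If c is dominant, then c surely wins on every candidate set containing c.

*Proof.* Under IRV, while c remains, x holds only ballots that support x. So c is always strictly highest.

Under NRVR, on any set containing c and another candidate x, each c-ballot gives c two points. Candidate x gets at most two points from each supporting ballot and none from the others. So c is the unique highest scorer, and it wins the runoff for the same reason. ∎

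The next lemma derives all eight types of voter control from one construction. Fix a Gap Hitting Set instance and put

$$\sigma=4k+2\le 6k.$$

**Lemma 6.** Suppose we can construct in polynomial time a candidate set containing c, w, z and a multiset G of N > 2σ+1 ballots, each supporting w but not z. For D ⊆ G, let E(D,γ,ζ) consist of G∖D, together with γ c-ballots and ζ z-ballots. Suppose that:

- **(V1)** For a yes-instance, w surely wins E(D, N−2k−1, 0) for some D with |D| = 2k.
- **(V2)** Let |D| ≤ σ, γ ≥ N−σ and ζ ≤ σ. If D = ∅ or the instance is a no-instance, then c surely wins E(D,γ,ζ).

Then the rule resists all eight types of voter control, in both winner models.

*Proof.* For each action we show three things: c wins without control; in a yes-instance, some action makes w the unique winner; and in a no-instance, every action leaves c the unique winner.

*Deleting voters.* Start from E(∅, N−2k−1, 0), with limit 2k. At least N−4k−1 ≥ N−σ c-ballots remain after any allowed deletion. So (V1) and (V2) give all three claims.

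*Adding voters.* Start from N−2k−1 c-ballots, with pool G and limit N. Initially c is dominant. For a yes-instance, apply (V1). For a no-instance, let D consist of the ballots not added. If |D| ≤ σ, apply (V2). Otherwise fewer than N−σ < N−2k−1 ballots were added, so c is still dominant.

*Partition of voters, TE or TP.* Put Z = 2σ+1 and

$$V=E(\varnothing,\;N+Z-\sigma,\;Z).$$

Every x ≠ c is supported by at most max(N,Z) = N ballots, so c is dominant in V. Hence c wins without control, and it wins every final that it reaches.

For a yes-instance, let V₁ = E(D, N−2k−1, 0) as in (V1). Then w surely wins V₁. The other part consists of D, Z−2k−1 c-ballots and Z z-ballots. Of its 2Z−1 ballots, Z are z-ballots, so z surely wins it. In the final, at least N ballots prefer w to z, and only Z < N prefer z to w. So w wins.

For a no-instance, take any partition. It suffices to show that c surely wins one part. Let part i contain gᵢ ballots of G, γᵢ c-ballots and ζᵢ z-ballots. If c is dominant in either part, we are done. Otherwise γᵢ ≤ max(gᵢ,ζᵢ) for i = 1,2. Summing gives

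$$N+Z-\sigma\le\sum_i\max(g_i,\zeta_i)=N+Z-\sum_i\min(g_i,\zeta_i).$$

Hence min(gᵢ,ζᵢ) ≤ σ for both i.

Number the parts so that ζ₂ ≥ σ+1. Then g₂ ≤ σ. It follows that g₁ ≥ N−σ > σ, and so ζ₁ ≤ σ. Also γ₂ ≤ max(g₂,ζ₂) ≤ Z, so γ₁ ≥ N−σ. Part 1 thus satisfies the hypotheses of (V2), and c surely wins it. ∎

### 4.1 Selectors

The two constructions below share a structure. Each ballot of G *touches* certain indices j ∈ {1,…,m}. For each e ∈ U there are two *selector* ballots, which touch exactly the indices j with e ∈ Sⱼ. Every other ballot touches at most one index.

Given D ⊆ G, let δⱼ be the number of ballots in D touching j. Then:

- **(H1)** For a yes-instance, some D consisting of exactly 2k selectors has δⱼ ≥ 2 for all j.
- **(H2)** Under the hypotheses of (V2), δⱼ = 0 for some j.

For (H1), extend a hitting set to exactly k elements and take both selectors of each.

Statement (H2) is clear if D = ∅. Otherwise, for each ballot of D that touches some index, choose an element lying in all the sets whose indices it touches. If every δⱼ were positive, these elements would form a hitting set of size at most σ ≤ 6k. A no-instance has no such set.

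In both constructions, put Δ = 2n+2σ.

### 4.2 The construction for NRVR

The candidates are c, w, z, t₁,…,tₘ. For nonempty J ⊆ {1,…,m}, the ballot b(J) gives 2 to each tⱼ with j ∈ J, gives 1 to w and the other tⱼ, and gives 0 to c and z. It touches the indices in J. The multiset G consists of:

- for each e ∈ U, two selectors b({j : e ∈ Sⱼ});
- for each j, 2Δ+1−2|Sⱼ| further ballots b({j});
- Δ bullets for w, which touch nothing.

Every ballot supports w but not z. Exactly 2Δ+1 ballots touch each j, so N ≥ 3Δ+1 > 2σ+1. Every ballot uses both 0 and 2, so normalization on the full candidate set changes nothing. The totals from G are

$$\mathrm{sc}(w)=N+\Delta,\qquad \mathrm{sc}(t_j)=N+\Delta+1.$$

Consider E(D,γ,ζ) with |D| ≤ σ, γ ≥ N−σ and ζ ≤ σ. These conditions hold in both (V1) and (V2). We have

$$\mathrm{sc}(c)\ge 2N-2\sigma>N+\Delta+1,\qquad \mathrm{sc}(z)\le 2\sigma<N+\Delta-2\sigma\le \mathrm{sc}(w).$$

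So c reaches the runoff and z does not.

*Proof of (V1).* Take D from (H1). Then sc(tⱼ) − sc(w) = 1−δⱼ < 0 for every j. The runoff is between w and c, and w wins it by N−2k to N−2k−1.

*Proof of (V2).* Take j with δⱼ = 0. No ballot of D gives tⱼ more than it gives w, so sc(tⱼ) > sc(w) still holds. The opponent of c in the runoff is therefore some tᵢ. At most N−Δ ballots prefer tᵢ to c, while γ ≥ N−σ > N−Δ ballots prefer c to tᵢ. So c surely wins.

### 4.3 The construction for IRV

The candidates are c, w, z, s, t₁,…,tₘ and d₀,…,dₘ. The idea is that w must outlast t₁,…,tₘ in turn. The candidate s stores surplus ballots, and the dᵢ later allow w to overtake s.

Put K = (2m+3)Δ and Wⱼ = 2(j+1)Δ. The multiset G consists of:

- for each e ∈ U, two selectors that list the tⱼ with e ∈ Sⱼ in increasing order of j, then s, then w;
- for each j, 2Δ ballots ⟨tⱼ,w⟩ and 2jΔ+1−2|Sⱼ| further ballots ⟨tⱼ,s,w⟩;
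- 4Δ ballots ⟨w⟩;
- K ballots ⟨s,w⟩ and, for each i, K ballots ⟨dᵢ,w⟩.

Every ballot supports w but not z, and N ≥ K > 2σ+1. A ballot touches j if it lists tⱼ. Exactly Wⱼ+1 ballots list tⱼ, and all but at most 2n of them list it first.

Again consider E(D,γ,ζ) with |D| ≤ σ, γ ≥ N−σ and ζ ≤ σ. Say that a count is at *stage j*, for 1 ≤ j ≤ m+1, if the eliminated candidates are exactly z and the tᵢ with i < j.

Initially z holds at most σ ballots, and everyone else holds at least 4Δ−2n−σ > σ. So every count first eliminates z and reaches stage 1. At a stage j ≤ m:

- tⱼ holds exactly Wⱼ+1−δⱼ ballots;
- w holds at most 4Δ+2Δ(j−1) = Wⱼ, with equality if D consists of selectors;
- each tᵢ with i > j holds at least Wᵢ+1−2n−σ > Wⱼ+1;
- each of c, s, d₀,…,dₘ holds at least K−σ > Wₘ+1.

Thus only tⱼ and w can be lowest. The next step either eliminates w, possibly together with tⱼ, or leads to stage j+1.

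*Proof of (V2).* Take j with δⱼ = 0. If stage j is reached, w is the only lowest candidate there. So every count eliminates w at stage j or earlier, while c remains. The undeleted ballots ⟨w⟩ then pass to c, who now holds at least

$$\gamma+4\Delta-\sigma\ge N+4\Delta-2\sigma>N$$

ballots. While c remains, no other candidate can hold more than N. So c surely wins.

*Proof of (V1).* Take D from (H1), with γ = N−2k−1 and ζ = 0. At each stage j ≤ m, candidate tⱼ holds at most Wⱼ−1 and w holds Wⱼ. So every count reaches stage m+1.

At that stage each dᵢ holds K ballots, and w holds (2m+4)Δ > K. Candidate s holds more than K and at most

$$K+\sum_{j=1}^m 2j\Delta+2n=K+m(m+1)\Delta+2n\le (m+1)K.$$

While w remains, no ballot of G reaches c. So c holds N−2k−1 ballots, one fewer than all its remaining opponents together. Each opponent holds at least K, so c is not lowest while w and another opponent remain.

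The dᵢ are therefore eliminated next, and their ballots pass to w. Now w holds more than (m+1)K, so s is eliminated. Finally w defeats c by N−2k to N−2k−1.

**Proof of Theorem 1.** Lemma 4 with Sections 3.1 and 3.2 gives the 14 candidate types. Lemma 6 with Sections 4.2 and 4.3 gives the eight voter types. In every construction the numbers of candidates and ballots are polynomial in the input size. ∎

## 5. NRV with three score levels

**Proof of Theorem 2.** Section 3.2 gives the 14 candidate types. Menton [10] shows that 2-NRV resists the four constructive voter types, by reduction from approval voting [8]. He also shows that it resists destructive partition of voters under TP. A 2-NRV instance is also an r-NRV instance with the same outcomes. So it remains to treat destructive partition of voters under TE.

Take a Gap Hitting Set instance and put M = 2n+k+2. The candidates are c, w, y, a₁, a₂, a₃, t₁,…,tₘ, and the distinguished candidate is c. In addition, every candidate other than c and w has a twin with identical scores on all ballots. The ballots are:

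1. for each e ∈ U, one ballot giving 2 to y, and 1 to w and to each tⱼ with e ∉ Sⱼ;
2. k+1 ballots giving 2 to c, and 1 to w and every tⱼ;
3. for each i ∈ {1,2,3}, M ballots giving 2 to aᵢ, and 1 to w, y and every tⱼ;
4. 3M−k−1 bullets for c.

Every ballot uses both 0 and 2, so normalization has no effect in the subelections. The total of c is 6M. For any candidates x₁, x₂ other than c, possibly equal,

$$\sum_v\max\{v(x_1),v(x_2)\}\le 2n+(k+1)+5M<6M.$$

Hence c is the unique winner without control. Moreover, c is the unique winner of at least one part of every partition. Otherwise some xᵢ would score at least as much as c in part i, for i = 1,2, contradicting the inequality. Similar arguments appear in [8, 10].

A candidate with a twin is never a unique winner. So the set of finalists is {c} or {c,w}. In the second case w wins, since 3M+n ballots prefer w and 3M prefer c. Control therefore succeeds exactly when w is the unique winner of some submultiset V₁ of the ballots.

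Suppose V₁ contains the type 1 ballots of a set H ⊆ U, together with b ≤ k+1 ballots of type 2 and any ballots of types 3 and 4. In V₁,

$$\mathrm{sc}(w)-\mathrm{sc}(t_j)=|H\cap S_j|,\qquad \mathrm{sc}(w)-\mathrm{sc}(y)=b-|H|.$$

If w is the unique winner, H is thus a hitting set of size at most k.

Conversely, given such an H, let V₁ consist of its type 1 ballots and all ballots of types 2 and 3. The differences above are all positive. Also sc(w) > 3M, while sc(aᵢ) = 2M and sc(c) = 2k+2 < 3M. So w is the unique winner of V₁.

The two excluded types are in P by [10], or by Theorem 3. ∎

## 6. Reinforcement is incompatible with full resistance

We use a theorem of Pivato [11], which extends earlier theorems of Young and Myerson. Let C be finite, and let f be an anonymous, neutral, reinforcing rule with nonempty winner sets. Then there are a linearly ordered abelian group and elements s(x,v) of it, one for each candidate x and ballot v, such that

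$$f(C,V)=\operatorname*{arg\,max}_{x\in C}\ \sum_{v\in V}s(x,v).$$

If the scores were available, the usual greedy algorithm for destructive control [8] would apply. The representation gives no way to compute them as C varies. We show that the comparisons the algorithm needs can be made by calls to f on small elections.

**Proof of Theorem 3.** We may assume that s(πx,πv) = s(x,v) for every permutation π of C. Indeed, by neutrality each function (x,v) ↦ s(πx,πv) represents f. Their sum over all π is invariant. It also represents f, because functions with the same set of maximizers have a sum with that set of maximizers.

Let p be the distinguished candidate. The case |C| = 1 is trivial. For q ≠ p, put

$$g_q(v)=s(q,v)-s(p,v).$$

We claim that g_q(u) ≥ g_q(v) can be tested in polynomial time for any ballots u and v.

Choose a ∈ f(C,{u}), so that a has maximum score on u. Put

$$\Lambda(u)=\sum_{b\in C}\bigl(s(a,u)-s(b,u)\bigr).$$

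This is at least the difference between any two scores on u.

For x ∈ C, form a multiset R(x,u) of |C|−1 ballots as follows. Relabel u so that a becomes x, and then apply each power of a cyclic permutation of C∖{x}. In R(x,u), candidate x receives (|C|−1)·s(a,u), and every other candidate receives the sum of s(b,u) over b ≠ a. So x leads every other candidate by exactly Λ(u). Define Λ(v) and R(x,v) in the same way.

Let θ exchange p and q, and consider

$$T=\{u,\theta v\}+R(p,u)+R(q,u)+R(p,v)+R(q,v).$$

In the last four terms together, p and q are tied and lead everyone else by Λ(u)+Λ(v). So in T no third candidate scores more than either of them. The score of q minus that of p in T is g_q(u) − g_q(v). Hence

$$q\in f(C,T)\iff g_q(u)\ge g_q(v).$$

Since T has 4|C|−2 ballots, the claim follows.

Candidate p fails to be a winner exactly when the sum of g_q over all ballots is positive for some q ≠ p. It fails to be the unique winner exactly when this sum is nonnegative for some q ≠ p. For fixed q and a fixed number ℓ of changes, the sum is maximized by adding the ℓ pool ballots with the largest g_q, or by deleting the ℓ ballots with the smallest g_q.

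The algorithm therefore sorts the available ballots for each q, using the claim. It tries this choice for every allowed ℓ and evaluates f on the result. It finds a successful action whenever one exists, and runs in polynomial time. ∎

## 7. Concluding remarks

By Theorems 2 and 3, unless P = NP, NRV with three score levels has as many resistances as any rule covered by Theorem 3 can have. By Theorem 1, a single runoff round is enough to gain the last two.

As in the earlier work, resistance here is a worst-case notion and says nothing about typical elections. Also, IRV is not monotone. We do not know whether a natural monotone rule with polynomial-time winner determination resists all 22 types.
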